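\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\dif}{{\rm d}}
\newcommand{\iu}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\Qb}{\bar{Q}}
\newcommand{\dL}{\delta_{x,L}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rav}[1]{\left\langle #1\right\rangle_\theta}

\begin{document}
\title{Mean square displacement of a thermal quantum particle\\
in a periodic potential: exact slope and the sharp bound $\hbar/m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean square displacement of the position expectation value in a thermal wave packet with random phases is known to grow with the slope $\hbar/m$ if the particle is free. Here the problem is solved for an arbitrary bounded, piecewise continuous, periodic potential in one dimension. In the infinite lattice the growth is again linear, and the slope $2D$ is given by an exact formula in terms of the energy bands. It is proved that $D\le\hbar/2m$ at every temperature, with equality only for a constant potential. The proof rests on a sharp inequality between the spectrum of a periodic Hamiltonian and its partition function. Moreover, the rescaled expectation value converges in law to a Brownian motion, and the saturation in a large, finite cell is obtained without adjustable parameters.
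\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the mean square displacement (MSD) $\rav{(x(t)-x(0))^2}$ of a quantum particle of mass $m$ in a periodic potential. Here $x(t)$ is the expectation value of the position in a pure state with Boltzmann populations and random phases $\theta$. The average over the phases is taken last.

Marquardt~\cite{Marquardt:2021} introduced this quantity and expressed it as a double sum over the eigenstates of a periodic super-cell. For a constant potential and an infinite cell he obtained
\begin{equation}
\delta_x^2(t)=\frac{\hbar}{m}\left(\sqrt{t^2+\hbar^2\beta^2}-\hbar\beta\right),
\label{free}
\end{equation}
where $\beta=1/k_{\rm B}T$. At long times this is a diffusion law with the coefficient $\hbar/2m$ of F\"urth and Nelson~\cite{Fuerth}.

The free particle result was later recovered with thermal Gaussian wave packets~\cite{Bindech:2023}, and the corrugated system CO/Cu(100) was treated numerically at short times~\cite{Marquardt:2022}. Further work has addressed ballistic motion and the intermediate scattering function~\cite{Bindech:2024}. Effective Brownian motion of expectation values has also been discussed for chaotic systems within random matrix theory~\cite{Nation:2019}. To our knowledge, no long time law for the present MSD has been derived for any non-constant potential. Does linear growth survive the corrugation? If so, can a potential increase the slope?

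Both questions are answered here. The slope is found exactly, and the free value $\hbar/m$ is shown to be its maximum over all periodic potentials and temperatures. The second statement is a spectral inequality. Its closest predecessors are the inequality of Moser and of Deift and Simon for the density of states~\cite{Deift:1983}, and the estimates of effective masses by conformal mapping~\cite{Marchenko:1975,Kargaev:1995}. A direct application of the former gives a bound that is too large by a factor $\pi/2$.

Section~\ref{theory} defines the model and states the results, of which Eqs.~(\ref{D}) and~(\ref{bound}) are the main ones. They are discussed in section~\ref{results}, and section~\ref{conclusions} concludes. The proofs are given in the appendices.

\section{Theory}
\label{theory}

\subsection{Thermal wave packets in a periodic super-cell}

Let $\hat H=-(\hbar^2/2m)\,\partial_x^2+V(x)$, where $V(x)=V(x+a)$ is real, bounded and piecewise continuous. Periodic boundary conditions are imposed on a super-cell of length $L=Na$. The operator $\hat x$ is multiplication by $x\in[0,L)$; another choice of origin amounts to a translation of $V$.

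Let $\phi_n$ be an orthonormal basis of eigenstates with energies $E_n$, and let $Q=\sum_n\e^{-\beta E_n}$. As in ref.~\cite{Marquardt:2021}, the state is
\begin{equation}
\psi(t)=Q^{-1/2}\sum_n\e^{-\beta E_n/2+\iu\theta_n-\iu E_nt/\hbar}\,\phi_n ,
\end{equation}
with independent, uniformly distributed phases. For $x(t)=\langle\psi(t)|\hat x|\psi(t)\rangle$ this gives
\begin{equation}
x(t)-x(0)=\sum_{n,j}B_{nj}(t)\,\e^{\iu(\theta_j-\theta_n)},\qquad
\hat B(t)=\frac{\e^{-\beta\hat H/2}\,(\hat x(t)-\hat x)\,\e^{-\beta\hat H/2}}{Q},
\label{B}
\end{equation}
where $\hat x(t)$ is the Heisenberg operator. The diagonal elements $B_{nn}$ vanish for every $V$. The MSD in the super-cell is therefore
\begin{equation}
\dL(t)=\Tr\hat B(t)^2=\frac{4}{Q^2}\sum_{n,j}\e^{-\beta(E_n+E_j)}\,|x_{nj}|^2\sin^2\frac{(E_n-E_j)t}{2\hbar}.
\label{sum}
\end{equation}
This is Marquardt's double sum. Being a trace, it does not depend on the basis chosen within degenerate levels.

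\subsection{The infinite lattice}

Let $E_j(q)$, $j=0,1,\ldots$, be the Bloch bands and $v_j(q)=E_j'(q)/\hbar$ the group velocities. The Bloch waves $u_{jq}$ are restricted to the cell $[0,a]$ and normalized there. Integrals over wave numbers extend over $[-\pi/a,\pi/a]$. The union of the bands is the spectrum $\sigma$, with lowest point $E_{\min}$.

We use the following facts of Floquet theory~\cite{Floquet}. For $0<|q|<\pi/a$ the eigenvalues $E_j(q)$ are simple, and they and their eigenprojections depend analytically on $q$. Each $E_j$ is even, continuous, and strictly monotonic on $[0,\pi/a]$. Different bands share at most an end point.

Define the partition function per unit length
\begin{equation}
\Qb(\beta)=\lim_{L\to\infty}\frac{Q}{L}=\int\frac{\dif q}{2\pi}\sum_j\e^{-\beta E_j(q)}
\end{equation}
and the function
\begin{equation}
S_t(q,p)=4\sum_{j,l}\e^{-\beta(E_j(q)+E_l(q+p))}\,|\langle u_{jq}|u_{l,q+p}\rangle|^2
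\sin^2\frac{(E_j(q)-E_l(q+p))t}{2\hbar}.
\label{S}
\end{equation}
The following statements hold for every such $V$ and every $0<\beta<\infty$.

\begin{enumerate}
\item The MSD of the infinite lattice exists at all times:
\begin{equation}
\delta_x^2(t)\equiv\lim_{L\to\infty}\dL(t)=\frac{1}{\Qb(\beta)^2}\iint\frac{\dif q\,\dif p}{(2\pi)^2}\,
\frac{a^2S_t(q,p)}{4\sin^2(pa/2)}.
\label{limit}
\end{equation}
\item It grows linearly, with the positive coefficient
\begin{equation}
D\equiv\lim_{t\to\infty}\frac{\delta_x^2(t)}{2t}
=\frac{1}{2\pi\hbar\,\Qb(\beta)^2}\int_\sigma\e^{-2\beta E}\,\dif E .
\label{D}
\end{equation}
\item The coefficient obeys
\begin{equation}
D\le\frac{\hbar}{2m}.
\label{bound}
\end{equation}
Equality holds if and only if $V$ is constant almost everywhere.
\end{enumerate}
Statements 1 and 2 are proved in appendix~\ref{appA}, and statement 3 in appendix~\ref{appB}.

\subsection{Large finite cells and the law of the displacement}

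Now let $t$ and $L$ tend to infinity together.

\begin{enumerate}
\setcounter{enumi}{3}
\item If $t/L\to0$, then $\dL(t)/2t\to D$. If $t/L\to\tau$ with $0<\tau<\infty$, then
\begin{equation}
\frac{\dL(t)}{L}\to\frac{1}{\Qb(\beta)^2}\int\frac{\dif q}{2\pi}\sum_j\e^{-2\beta E_j(q)}\,\Lambda(v_j(q)\tau),
\label{cross}
\end{equation}
where $\Lambda$ has period 1 and $\Lambda(y)=y(1-y)$ for $0\le y\le1$.
\item If $t/L\to0$, the random function
\begin{equation}
s\mapsto\frac{x(st)-x(0)}{\sqrt{2Dt}},\qquad 0\le s\le1,
\label{BM}
\end{equation}
converges in law in $C[0,1]$ to standard Brownian motion.
\end{enumerate}
Statement 4 is proved in appendix~\ref{appA}, and statement 5 in appendix~\ref{appC}.

\section{Results and discussion}
\label{results}

\subsection{Effect of the corrugation}

For $V\equiv0$ one has $\sigma=[0,\infty)$ and $\Qb^2=m/(2\pi\hbar^2\beta)$. \Eq{D} then gives $\hbar/2m$, in agreement with \Eq{free}. For other potentials only the band energies are needed. Three limits illustrate the formula.

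First, let $m^*$ be the effective mass at the bottom of the lowest band. For $T\to0$, Laplace's method gives $\Qb^2\sim\e^{-2\beta E_{\min}}m^*/(2\pi\hbar^2\beta)$, and hence $D\to\hbar/2m^*$. \Eq{bound} thus extends the familiar inequality $m^*\ge m$ to all temperatures.

Secondly, $V$ shifts each band energy by at most $\sup|V|$. The gaps below $E$ therefore have total length $O(\sqrt E)$, and $\Qb$ differs from its free value by a factor between $\e^{\pm\beta\sup|V|}$. Consequently $D\to\hbar/2m$ for $T\to\infty$. The constant in \Eq{bound} is thus optimal even for each fixed potential.

Thirdly, a weak potential $V_1\cos(2\pi x/a)$ opens a gap of width $|V_1|+o(V_1)$ at $E_a=\pi^2\hbar^2/(2ma^2)$. The other gaps and the change of $\Qb$ are of higher order, so that
\begin{equation}
D=\frac{\hbar}{2m}\left(1-2\beta|V_1|\,\e^{-2\beta E_a}+o(V_1)\right).
\end{equation}
The corrugation lowers the slope already in first order.

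\subsection{The bound as a spectral inequality}

Let $\langle|v|\rangle_\beta$ be the canonical mean of $|v_j(q)|$. After replacing $2\beta$ by $\beta$, \Eq{bound} reads
\begin{equation}
\langle|v|\rangle_\beta\le\frac{\hbar}{m}\,\frac{\Qb(\beta/2)^2}{\Qb(\beta)}.
\label{speed}
\end{equation}
This form makes no reference to random phases. It bounds the mean speed of a Bloch particle by its partition function.

For comparison, the inequality of ref.~\cite{Deift:1983} states that $|v|\le\hbar k/m$, where $k\ge0$ is the wave number in the extended zone. The function $w(k)=\e^{-\beta E(k)}$ decreases, so $2\int_0^\infty kw^2\,\dif k\le(\int_0^\infty w\,\dif k)^2$. Together these give only $D\le(\pi/2)\,\hbar/2m$. The proof of the sharp constant takes into account, in addition, how each gap modifies the density of states in the bands.

\subsection{Saturation in a finite cell}

In ref.~\cite{Marquardt:2021} the saturation of the free particle MSD was described by a collision model with one fitted parameter. \Eq{cross} gives the exact limiting curve. Insert $\Lambda(y)=1/6-\sum_{l\ge1}\cos(2\pi ly)/(\pi l)^2$ and set $t_{\rm c}=L\sqrt{\beta m}$. For $V\equiv0$ and fixed $t/t_{\rm c}$ the Gaussian integrals yield
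\begin{equation}
\frac{\dL(t)}{L}\to\hbar\sqrt{\frac{\pi\beta}{m}}
\left(\frac16-\sum_{l=1}^\infty\frac{\e^{-(\pi l\,t/t_{\rm c})^2}}{\pi^2l^2}\right).
\end{equation}
The first term is the plateau found in that work. The plateau is not a limit at fixed $L$, however: for $V\equiv0$, \Eq{sum} returns to zero at $t=mL^2/(\pi\hbar)$.

\subsection{Origin and scope of the linear growth}

A localized wave packet in a periodic potential spreads ballistically~\cite{Asch:1998}. This does not conflict with \Eq{D}. If $J(x,t)$ is the probability current and $\hat p$ the momentum, the continuity equation gives
\begin{equation}
\frac{\dif x(t)}{\dif t}=\frac{\langle\psi(t)|\hat p|\psi(t)\rangle}{m}-L\,J(0,t).
\end{equation}
The momentum is diagonal in $q$, and terms diagonal in $q$ drop out for $L\to\infty$ (appendix~\ref{appA}). The MSD therefore measures the fluctuating probability that has crossed the boundary of the super-cell. Accordingly, $\Qb^2D$ is a thermal flux of the kind known from Landauer's formula and from rate theory~\cite{Flux}, taken at the temperature $T/2$ and with unit transmission in the bands. The coefficient $D$ describes the expectation value in this ensemble. It is not the diffusion coefficient of a tagged particle.

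The restriction to one dimension matters. Consider $\sum_{i=1}^dV(x_i)$. For a product of one-dimensional thermal wave packets, all results apply to each coordinate. If instead every product eigenstate has its own phase, the trace in \Eq{sum} acquires the factor $[Q(2\beta)/Q(\beta)^2]^{d-1}=O(L^{1-d})$. Multiplication of the MSD by $d$, as proposed in ref.~\cite{Marquardt:2021}, is correct for the first ensemble but not for the second.

\section{Conclusions}
\label{conclusions}

The linear growth of the MSD of a thermal wave packet, previously derived for the free particle, holds in every bounded, piecewise continuous periodic potential in one dimension. It reflects the convergence of $x(t)$ to a Brownian motion whose coefficient is given by \Eq{D}. The value $\hbar/2m$ is the largest possible one, and attaining it at a single temperature forces the potential to be constant.

Periodicity enters the proofs through the Bloch decomposition and through the concentration of the density of states on bands. Whether \Eq{bound} extends to quasi-periodic or disordered potentials is left open, as is the effect of friction.

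\appendix

\section{Infinite lattice and long times}
\label{appA}

We use units with $\hbar=2m=a=1$. Constants $C$ depend only on $V$ and $\beta$.

The eigenstates in the super-cell can be taken as $\phi_{jq}(n+y)=N^{-1/2}\e^{\iu qn}u_{jq}(y)$. Here $n=0,\ldots,N-1$, $0\le y<1$, and $q$ runs through the multiples of $2\pi/N$ in $(-\pi,\pi]$. For a non-zero $p$ on this grid,
\begin{equation}
\sum_{n=0}^{N-1}\e^{\iu pn}=0,\qquad \frac1N\sum_{n=0}^{N-1}n\,\e^{\iu pn}=\frac{1}{\e^{\iu p}-1}.
\end{equation}
Hence $\langle\phi_{jq}|\hat x|\phi_{l,q+p}\rangle=\langle u_{jq}|u_{l,q+p}\rangle/(\e^{\iu p}-1)$. For $p=0$ and $j\ne l$ the matrix element is $\langle u_{jq}|y|u_{lq}\rangle$, of modulus at most 1.

By the min-max principle, $|E_j(q)-\pi^2j^2|\le C(1+j)$. All band sums below therefore converge uniformly, and $Q\ge N/C$. \Eq{sum} becomes
\begin{equation}
\dL(t)=\frac{1}{Q^2}\sum_q\sum_{p\ne0}\frac{S_t(q,p)}{4\sin^2(p/2)}+r_L(t),\qquad
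0\le r_L(t)\le\frac{C\min(1,t^2)}{N}.
\label{split}
\end{equation}

Let $u=u_{jq}$ and $w=u_{l,q+p}$. Two integrations by parts and the Bloch conditions give
\begin{equation}
(E_l(q+p)-E_j(q))\,\langle u|w\rangle=(\e^{\iu p}-1)\,(\bar u'w-\bar uw')(0).
\end{equation}
Since $\|u\|=1$ and $\|u''\|\le|E_j|+\sup|V|$, Sobolev's inequality bounds $|u(0)|$ and $|u'(0)|$ by $C(1+|E_j|)$, and likewise for $w$. Using $\sin^2y\le\min(1,y^2)$ in \Eq{S}, we obtain
\begin{equation}
0\le S_t(q,p)\le C\min\left(1,\;t^2\sin^2(p/2)\right).
\label{Sbound}
\end{equation}
At fixed $t$ the summand in \Eq{split} is thus bounded, and it is continuous outside finitely many lines. Its Riemann sums converge, which proves \Eq{limit}.

For long times put $\xi=tp$ and $\Delta\xi=2\pi t/N$. Define
\begin{equation}
g_t(q,\xi)=\frac{S_t(q,\xi/t)}{4t^2\sin^2(\xi/2t)}\quad\text{for }-\pi t<\xi\le\pi t,
\end{equation}
and $g_t=0$ otherwise. By \Eq{Sbound}, $g_t\le C\min(1,\xi^{-2})$. Eqs.~(\ref{limit}) and~(\ref{split}) now read
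\begin{align}
\frac{\delta_x^2(t)}{t}&=\frac{1}{\Qb^2}\int\frac{\dif q}{2\pi}\int_{-\infty}^\infty\frac{\dif\xi}{2\pi}\,g_t(q,\xi),
\label{gint}\\
\frac{\dL(t)}{t}&=\frac{N^2}{Q^2}\,\frac1N\sum_q\frac{\Delta\xi}{2\pi}\sum_{l\ne0}g_t(q,l\Delta\xi)+\frac{r_L(t)}{t}.
\label{gsum}
\end{align}
Comparison of the sum over $l$ with the integral of the majorant shows that
\begin{equation}
\dL(t)\le Ct\qquad\text{for all }L\text{ and all }t>0.
\label{uniform}
\end{equation}

Let $t\to\infty$, $q_t\to q$ with $0<|q|<\pi$, and $\xi_t\to\xi\ne0$. The squared overlaps in $S_t(q_t,\xi_t/t)$ tend to $\delta_{jl}$, and $t\,(E_j(q_t+\xi_t/t)-E_j(q_t))\to v_j(q)\xi$. Therefore
\begin{equation}
g_t(q_t,\xi_t)\to\sum_j\e^{-2\beta E_j(q)}\,\frac{4\sin^2(v_j(q)\xi/2)}{\xi^2}.
\label{glimit}
\end{equation}
The integral of $4\sin^2(v\xi/2)/\xi^2$ over the real line is $2\pi|v|$. Dominated convergence in \Eq{gint} gives
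\begin{equation}
2D=\frac{1}{\Qb^2}\int\frac{\dif q}{2\pi}\sum_j\e^{-2\beta E_j(q)}|v_j(q)|
=\frac{1}{\pi\Qb^2}\int_\sigma\e^{-2\beta E}\,\dif E,
\end{equation}
because each band is traversed twice. This is \Eq{D}.

If $t/N\to0$, write \Eq{gsum} as the integral of a step function, rounding $q$ to the nearest grid point and $\xi$ away from zero. The same majorant and \Eq{glimit} give the same limit $2D$.

If $t/N\to\tau>0$, keep the sum over $l$, whose terms are bounded by $C/(\tau l)^2$. Then $|v|$ is replaced by
\begin{equation}
\frac1\tau\sum_{l\ne0}\frac{\sin^2(\pi lv\tau)}{\pi^2l^2}=\frac{\Lambda(v\tau)}{\tau},
\end{equation}
which proves \Eq{cross}.

\section{Proof of the sharp bound}
\label{appB}

In this appendix the units are $\hbar=2m=\beta=1$. \Eq{bound} then reads
\begin{equation}
(\pi\Qb)^2\ge\frac\pi2\int_\sigma\e^{-2E}\,\dif E .
\label{goal}
\end{equation}
We first prove an analogue for any set with finitely many gaps, whether or not it is the spectrum of a periodic potential. The set is built up by lowering its bottom edge from $+\infty$, and the left side is shown to grow at least as fast as the right side.

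\subsection{Quasi-momentum of a set with finitely many gaps}

The construction in this subsection is standard~\cite{Marchenko:1975,Kargaev:1995}. Let $\Sigma$ be $[\eps,\infty)$ without $n\ge0$ open gaps $G_i=(g_i^-,g_i^+)$, where $\eps<g_1^-<g_1^+<\dots<g_n^+$. Put $R(z)=\prod_i(z-g_i^-)(z-g_i^+)$. Consider real polynomials $P$ with
\begin{equation}
\int_{G_i}\frac{P(E)\,\dif E}{\sqrt{(E-\eps)\,|R(E)|}}=0,\qquad i=1,\ldots,n.
\label{periods}
\end{equation}
Such a polynomial has a zero in every gap, so it vanishes identically if its degree is less than $n$. Hence there is exactly one monic solution $P$ of degree $n$. It has one simple zero in each gap and depends smoothly on $\eps$. For $\im z\ge0$ define
\begin{equation}
k(z)=\int_\eps^z\frac{P(w)\,\dif w}{2\sqrt{w-\eps}\,\sqrt{R(w)}},
\label{k}
\end{equation}
with roots that are positive for large real $w$.

On the real axis write $k=\alpha+\iu\gamma$. The integrand is positive in the bands and imaginary elsewhere. Thus $\alpha$ vanishes below $\eps$, increases in the bands and is constant in each gap. By \Eq{periods}, $\gamma=0$ on $\Sigma$. In each gap $\gamma$ first increases and then decreases, so it is positive there.

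At infinity $k(z)=\sqrt{z-\eps}+c_0+O(|z|^{-1/2})$. The constant $c_0$ is zero, because $k$ is real for large positive $z$ and imaginary for large negative $z$.

Set $z=\eps+\zeta^2$ and $K(\zeta)=k(z)$. Reflection in the imaginary axis extends $K$ to the upper half plane. We regard $\alpha$ and $\gamma$ as functions of $E$ or of $\zeta>0$, as convenient. Cauchy's formula for $K(\zeta)-\zeta$ gives
\begin{equation}
K(\zeta)=\zeta+\frac2\pi\int_0^\infty\frac{\zeta\,\gamma(\eta)}{\eta^2-\zeta^2}\,\dif\eta,\qquad
\nu\equiv K'(0)=1+\frac2\pi\int_0^\infty\frac{\gamma(\eta)}{\eta^2}\,\dif\eta .
\label{K}
\end{equation}
The analogue of $\pi\Qb$ is
\begin{equation}
A(\Sigma)=\int\e^{-E}\,\dif\alpha=\int\alpha\,\e^{-E}\,\dif E=\frac{\sqrt\pi}{2}\,\e^{-\eps}X,\qquad
X=\frac{4}{\sqrt\pi}\int_0^\infty\alpha\,\zeta\,\e^{-\zeta^2}\dif\zeta .
\label{A}
\end{equation}

\subsection{Moving the bottom edge}

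The inversion $E\mapsto1/(E-\eps)$, which exchanges $\eps$ and $\infty$ for $\infty$ and $0$, turns $\Sigma$ into a set of the same type with bottom edge 0. Let $K^*$ and $\nu^*$ belong to that set, and define
\begin{equation}
\tilde K(\zeta)=-K^*(-1/\zeta).
\end{equation}
For $\zeta>0$ write $\tilde K=\tilde\alpha-\iu\tilde\gamma$. Then $\tilde\alpha$ is positive and constant in each gap, while $\tilde\gamma$ is non-negative and vanishes on $\Sigma$. Furthermore, $\tilde K=1/\zeta+O(\zeta)$ at 0 and $\tilde K\sim\nu^*/\zeta$ at infinity. Cauchy's formula gives
\begin{equation}
\tilde K(\zeta)=\frac1\zeta-\frac2\pi\int_0^\infty\frac{\zeta\,\tilde\gamma(\eta)}{\eta^2-\zeta^2}\,\dif\eta,\qquad
\nu^*=1+\frac2\pi\int_0^\infty\tilde\gamma(\eta)\,\dif\eta .
\label{Kt}
\end{equation}

In fact $\nu^*=\nu$. To see this, integrate $\tilde K\,\dif K$ around the first quadrant, indented at 0, and take the imaginary part. The differential is real on the bands and on the imaginary axis. Each gap contributes $\tilde\alpha\int\dif\gamma=0$. The two arcs contribute $(\nu^*-\nu)\pi/2$ in the limit, and the total is zero.

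Next we vary $\eps$ at fixed gaps and fixed $z$. We claim the following variational formula, which is of Rauch's type~\cite{Rauch:1959}:
\begin{equation}
-\partial_\eps k(z)=\frac\nu2\,\tilde K(\zeta).
\label{var}
\end{equation}
By \Eq{k}, applied to $\Sigma$ and to the inverted set, the $z$-derivative of either side is a real polynomial of degree at most $n$ divided by $(z-\eps)^{3/2}\sqrt{R(z)}$. Both derivatives have zero integral over every gap. Both behave as $-(\nu/4)(z-\eps)^{-3/2}$ near $\eps$. Their difference is therefore $P_1(z)/(\sqrt{z-\eps}\sqrt{R(z)})$, where $P_1$ has degree less than $n$ and satisfies \Eq{periods}. Hence $P_1=0$.

The constant of integration is zero, since both sides of \Eq{var} vanish at infinity. For the left side this follows from
\[
k(z)=\sqrt{z-\eps}-\int_z^\infty\left(k'(w)-\frac{1}{2\sqrt{w-\eps}}\right)\dif w ,
\]
where the integrand and its $\eps$-derivative are $O(|w|^{-3/2})$.

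Integrate \Eq{var} over a compact interval of $\eps$. The bound $|\tilde K|\le C|z-\eps|^{-1/2}$ allows us to let $z$ tend to a real energy $E$. Take real parts, multiply by $\e^{-E}$ and integrate over $E$. All integrands are non-negative, so the order of integration is immaterial. Thus $A$ is absolutely continuous in $\eps$, with
\begin{equation}
-\partial_\eps A=\frac{\sqrt\pi}{2}\,\e^{-\eps}\,\nu Y,\qquad
Y=\frac{2}{\sqrt\pi}\int_0^\infty\tilde\alpha\,\zeta\,\e^{-\zeta^2}\dif\zeta .
\end{equation}
Together with \Eq{A} this gives
\begin{equation}
-\partial_\eps A^2=\frac\pi2\,\e^{-2\eps}\,\nu XY .
\label{flow}
\end{equation}
Without gaps, $\nu=X=Y=1$. In general, put $\mu=\nu-1\ge0$. The next two subsections show that
\begin{equation}
\nu XY\ge1+\mu/40 .
\label{key}
\end{equation}

\subsection{The case $\mu\le3/5$}

The Hilbert transform of a Gaussian is expressed by Dawson's integral. In terms of the derivative $\Phi$ of that integral,
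\begin{equation}
{\rm p.v.}\!\int_0^\infty\frac{\zeta^2\e^{-\zeta^2}}{\eta^2-\zeta^2}\,\dif\zeta=-\frac{\sqrt\pi}{2}\,\Phi(\eta),\qquad
\Phi(\eta)=1-2\eta\,\e^{-\eta^2}\!\int_0^\eta\e^{w^2}\dif w .
\end{equation}
Insert the boundary values of Eqs.~(\ref{K}) and~(\ref{Kt}) into $X$ and $Y$. The antisymmetry of the Hilbert transform on $L^2$ justifies exchanging the integrals, and
\begin{equation}
X=1-\frac4\pi\int_0^\infty\gamma\,\Phi\,\dif\eta,\qquad
Y=1+\frac2\pi\int_0^\infty\tilde\gamma\,\Phi\,\dif\eta .
\label{XY}
\end{equation}
With $y=\eta^2$, termwise integration gives
\begin{equation}
\e^{y}\,\Phi=1-\sum_{l\ge1}\frac{y^l}{(2l-1)\,l!}.
\end{equation}

Two bounds follow. First, $\e^y\Phi\le1-y$. Also $6y(1-y)\le1+y+y^2/2\le\e^y$, because $13y^2/2-5y+1$ has no real zero. Hence $\eta^2\Phi\le1/6$.

Secondly, dropping positive terms,
\begin{equation}
\e^y(3\Phi+1)\ge4-2y+\frac{y^3}{15}+\frac{y^4}{42}.
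\end{equation}
The right side is clearly non-negative for $y\le2$. For $y\ge2$ its last two terms are at least $4y^3/35\ge2y^3/27$, and $4-2y+2y^3/27=2(y-3)^2(y+6)/27\ge0$. Hence $\Phi\ge-1/3$.

Insert these bounds into \Eq{XY} and use the integrals for $\nu=\nu^*$ in Eqs.~(\ref{K}) and~(\ref{Kt}). The result is $X\ge1-\mu/3$ and $Y\ge1-\mu/3$. For $\mu\le3/5$, therefore,
\begin{equation}
\nu XY\ge(1+\mu)\left(1-\frac\mu3\right)^2=1+\frac\mu9\,(3-5\mu+\mu^2)\ge1+\frac{\mu}{25}.
\end{equation}

\subsection{The case $\mu\ge3/5$}

We show that, whatever the gaps,
\begin{equation}
\alpha(\zeta)\,\tilde\alpha(\zeta)\ge1\qquad\text{for all }\zeta>0.
\label{product}
\end{equation}
Fix $\lambda>0$ and let $\chi=\lambda K+\tilde K/\lambda$. Then $\chi\sim\lambda\zeta$ at infinity and $\chi\sim1/(\lambda\zeta)$ at 0. On the positive axis, $\re\chi=\lambda\alpha+\tilde\alpha/\lambda$ has a minimum $c>0$.

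The function $\chi$ is real on the bands and has constant real part in each gap. It therefore maps the positive axis onto a tree $\mathcal T$, which consists of the whole ray $[c,\infty)$ and finitely many vertical segments meeting that ray. The negative axis is mapped onto the mirror image $\mathcal T'$ of $\mathcal T$ in the imaginary axis.

Take $w\notin\mathcal T\cup\mathcal T'$. Apply the argument principle to $\chi-w$ in the half annulus $\rho<|\zeta|<1/\rho$, $\im\zeta>0$, and let $\rho\to0$. Each semicircle changes the argument by $\pi+o(1)$. The image of each real interval can be deformed, within its tree, into a real segment that recedes to infinity, so it contributes $o(1)$. Thus $\chi$ takes the value $w$ exactly once in the upper half plane.

It follows that $\chi$ takes no value in $\mathcal T\cup\mathcal T'$ there. Otherwise $\chi(\zeta_1)=\chi(\zeta_0)$ for some $\zeta_1$ with $\im\zeta_1>0$ and some real $\zeta_0\ne0$. By the open mapping theorem and continuity, there would be a disc $U_1$ at $\zeta_1$ and a disjoint open half disc $U_0$ at $\zeta_0$ with $\chi(U_0)\subset\chi(U_1)$. The open set $\chi(U_0)$ contains a point outside the trees, and this value would be taken twice.

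In particular, $\chi$ maps the upper half plane into the plane slit along $(-\infty,-c]$ and $[c,\infty)$. That domain is the conformal image of the upper half plane under $f\mapsto(c/2)(f+1/f)$. Hence
\begin{equation}
\chi=\frac c2\left(f+\frac1f\right)
\end{equation}
with an analytic map $f$ of the upper half plane into itself. Note that $\im\chi>0$ exactly where $|f|>1$. The asymptotic forms of $\chi$ therefore imply
\begin{equation}
\lim_{y\to\infty}\frac{f(\iu y)}{\iu y}=\frac{2\lambda}{c},\qquad
\lim_{y\to0}\frac{f(\iu y)}{\iu y}=\frac{c\lambda}{2}.
\end{equation}

By the Herglotz representation, $\im f(\iu y)/y=b+\int\dif\omega(\eta)/(\eta^2+y^2)$ with $b\ge0$ and a positive measure $\omega$. This does not increase with $y$, which is the classical inequality for two boundary fixed points~\cite{Cowen:1982}. Hence $c\lambda/2\ge2\lambda/c$, that is, $c\ge2$. We have shown that $\lambda\alpha+\tilde\alpha/\lambda\ge2$ for all $\lambda>0$ and $\zeta>0$. Minimizing over $\lambda$ proves \Eq{product}.

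The Cauchy--Schwarz inequality now gives
\begin{equation}
XY\ge\frac8\pi\left(\int_0^\infty\sqrt{\alpha\tilde\alpha}\;\zeta\,\e^{-\zeta^2}\dif\zeta\right)^2\ge\frac2\pi .
\end{equation}
Finally, $2(1+\mu)/\pi\ge1+\mu/40$ holds at $\mu=3/5$, since $3.2/\pi>1.018$, and hence for all larger $\mu$. This completes the proof of \Eq{key}.

\subsection{Integration over the bands}

We must check that $A$ does not jump downwards when a new lowest band appears. Let $\eps\uparrow g_1^-$. The zeros of $P$ are bounded, so along a subsequence of any sequence $P$ tends to a monic polynomial $P_0$.

If $P_0(g_1^-)\ne0$, the integral over $G_1$ in \Eq{periods} would diverge logarithmically. Hence $P_0$ contains the factor $z-g_1^-$. This factor cancels in \Eq{k}, and the remaining conditions in \Eq{periods} become those of the set $\Sigma'=\Sigma\cap[g_1^+,\infty)$. By uniqueness, $k'$ tends to the corresponding derivative for $\Sigma'$ inside the bands of $\Sigma'$. Fatou's lemma, applied to $A=\int_\Sigma\e^{-E}k'(E)\,\dif E$, gives
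\begin{equation}
\liminf_{\eps\uparrow g_1^-}A(\Sigma)\ge A(\Sigma').
\label{jump}
\end{equation}

For $E$ in the interior of $\Sigma$, let $\mu_\Sigma(E)$ be the value of $\mu$ for the set $\Sigma\cap[E,\infty)$. Integrate \Eq{flow} through the bands from right to left, starting from $A=0$ at $+\infty$. Use \Eq{key} in each band and \Eq{jump} at each gap. This gives
\begin{equation}
A(\Sigma)^2\ge\frac\pi2\int_\Sigma\e^{-2E}\left(1+\frac{\mu_\Sigma(E)}{40}\right)\dif E .
\label{finite}
\end{equation}

\subsection{Passage to a periodic potential}

Equality for constant $V$ was checked in section~\ref{results}. Let $V$ be non-constant. By Borg's theorem, a periodic potential whose spectrum has no gap is constant almost everywhere~\cite{Borg:1946}. So $\sigma$ has a first open gap $G_1$. Let $\Sigma_n\supset\sigma$ be $[E_{\min},\infty)$ without the first $n$ open gaps of $\sigma$. If there are only finitely many gaps, the sequence ends with $\sigma$ itself.

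For a set $\Sigma$ with finitely many gaps, extend $M_\Sigma=\im k$ evenly to the lower half plane. This function is continuous, zero on $\Sigma$ and non-negative on the real axis. By reflection it is harmonic outside $\Sigma$. At infinity it equals $|\im\sqrt z|+o(1)$.

For the periodic potential define $M(z)\ge0$ by letting $\e^{\pm aM(z)}$ be the moduli of the Floquet multipliers. Then $M$ is continuous, zero on $\sigma$ and harmonic outside $\sigma$. Half the trace of the monodromy matrix is~\cite{Floquet}
\begin{equation}
F(z)=\cos(a\sqrt z)+O\left(|z|^{-1/2}\e^{a|\im\sqrt z|}\right).
\end{equation}
Since $|F|\le\e^{aM}$ and $M\ge0$, it follows that $M\ge|\im\sqrt z|-C$.

The difference $M-M_{\Sigma_n}$ is thus harmonic outside $\Sigma_n$, bounded below, and non-negative on $\Sigma_n$. By the extended maximum principle~\cite{Ransford}, which allows the single exceptional boundary point $\infty$, it is non-negative everywhere.

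Both functions vanish on $\sigma$, so their normal derivatives can be compared inside its bands. There $F(E)=\cos(aq)$, and the Cauchy--Riemann equations give $|\dif q/\dif E|\ge\alpha_n'(E)$, where $\alpha_n$ belongs to $\Sigma_n$. Hence
\begin{equation}
\pi\Qb=\int_\sigma\e^{-E}\left|\frac{\dif q}{\dif E}\right|\dif E\ge A(\Sigma_n)-\int_{\Sigma_n\setminus\sigma}\e^{-E}\,\dif\alpha_n .
\label{compare}
\end{equation}
The last integral is zero if $\Sigma_n=\sigma$. Otherwise, \Eq{K} shows that $\alpha_n(E)\le\sqrt{E-E_{\min}}$ above the last gap of $\Sigma_n$. After an integration by parts, the integral is at most $\int_{g_{n+1}^-}^\infty\sqrt{E-E_{\min}}\,\e^{-E}\dif E$. This tends to zero, because gaps accumulate only at infinity.

It remains to bound the extra term in \Eq{finite} independently of $n$. For $E_{\min}<E<g_1^-$, the same maximum principle gives $M_{\Sigma_n\cap[E,\infty)}\ge M_{\Sigma_1\cap[E,\infty)}$. By \Eq{K}, $\mu_{\Sigma_n}(E)\ge\mu_{\Sigma_1}(E)>0$. Combining Eqs.~(\ref{finite}) and~(\ref{compare}) and letting $n$ increase, we find
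\begin{equation}
(\pi\Qb)^2\ge\frac\pi2\int_\sigma\e^{-2E}\,\dif E+\frac{\pi}{80}\int_{E_{\min}}^{g_1^-}\e^{-2E}\mu_{\Sigma_1}(E)\,\dif E .
\end{equation}
The last term is positive. \Eq{goal} therefore holds strictly for every non-constant $V$, which proves statement 3.

\section{Convergence to Brownian motion}
\label{appC}

Let $B$ be a Hermitian matrix with zero diagonal and summable entries, and let $W=\sum_{n,j}B_{nj}\e^{\iu(\theta_j-\theta_n)}$. Then $\rav{W}=0$ and $\rav{W^2}=\Tr B^2$.

A term of $W^4$ survives the average only if its four index pairs, read as arrows, form two cycles of length two or one cycle through four distinct indices. Let $\Gamma=\sum_n((B^2)_{nn})^2\le\Tr B^4$. Two disjoint cycles of length two contribute $3(\Tr B^2)^2+O(\Gamma)$. Two cycles sharing an index contribute $O(\Gamma)$. Cycles through four distinct indices contribute $6\Tr B^4+O(\Gamma)$. With the operator norm $\|B\|$, therefore,
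\begin{equation}
\left|\rav{W^4}-3\rav{W^2}^2\right|\le C\Tr B^4\le C\,\|B\|^2\rav{W^2}\le C\rav{W^2}^2 .
\label{fourth}
\end{equation}

We use de Jong's theorem~\cite{deJong:1987}. It concerns finite sums $W=\sum_{n<j}W_{nj}(\theta_n,\theta_j)$ of functions of independent variables, where each term has zero mean in each of its two arguments. A sequence of such sums with unit variance tends in law to a standard normal variable if $\max_n\sum_j\langle W_{nj}^2\rangle_\theta\to0$ and $\rav{W^4}\to3$.

Here $\sum_j\langle W_{nj}^2\rangle_\theta=2(B^2)_{nn}\le2\|B\|^2$. In view of \Eq{fourth}, $W$ is asymptotically normal whenever $\|B\|\to0$ and $\Tr B^2$ converges. Infinite matrices are covered by truncation, which does not increase $\|B\|$ and changes $W$ arbitrarily little in mean square.

The phases $\theta_n-E_nt/\hbar$ are independent and uniform at every $t$, so $x(t)$ is a stationary process. The covariance of $x(st)-x(0)$ and $x(s't)-x(0)$ is thus
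\begin{equation}
\tfrac12\left(\dL(st)+\dL(s't)-\dL(|s-s'|t)\right).
\end{equation}
Divided by $2Dt$, it tends to $\min(s,s')$ by statement 4.

By \Eq{B}, $\|\hat B(t)\|\le2L\,\e^{-\beta E_{\min}}/Q\le C$ uniformly in $t$ and $L$. Any fixed linear combination of values of the process in \Eq{BM} is therefore of the form $W$ with $\|B\|=O(t^{-1/2})$. It is asymptotically normal, with the variance prescribed by Brownian motion. By the Cram\'er--Wold theorem, all finite-dimensional distributions converge.

Finally, Eqs.~(\ref{uniform}) and~(\ref{fourth}) bound the fourth moment of an increment of the process by $C|s-s'|^2$, uniformly in $t$ and $L$. Kolmogorov's criterion gives tightness in $C[0,1]$, and statement 5 follows.

\begin{thebibliography}{99}
\bibitem{Marquardt:2021} R. Marquardt, \textit{Mean square displacement of a free quantum particle in a thermal state}, Mol. Phys. \textbf{119}, e1971315 (2021); arXiv:2002.12035.
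\bibitem{Fuerth} R. F\"urth, Z. Phys. \textbf{81}, 143 (1933); E. Nelson, Phys. Rev. \textbf{150}, 1079 (1966).
\bibitem{Bindech:2023} O. Bindech and R. Marquardt, \textit{Mean square displacement of a free quantum particle on the basis of thermal Gaussian wave packets}, Eur. Phys. J. Spec. Top. (2023), doi:10.1140/epjs/s11734-023-00920-7.
\bibitem{Marquardt:2022} R. Marquardt, \textit{The quantum mean square displacement of thermalized CO on Cu(100) in the short time approximation}, Phys. Chem. Chem. Phys. (2022), doi:10.1039/D2CP03045D.
\bibitem{Bindech:2024} O. Bindech \textit{et al.}, \textit{The mean square displacement of a ballistic quantum particle}, Mol. Phys. (2024); \textit{A quantum mechanical evaluation of the intermediate scattering function}, Mol. Phys. (2025), doi:10.1080/00268976.2025.2541793.
\bibitem{Nation:2019} C. Nation and D. Porras, Phys. Rev. E \textbf{99}, 052139 (2019); arXiv:1811.03028.
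\bibitem{Deift:1983} J. Moser, Comment. Math. Helv. \textbf{56}, 198 (1981); P. Deift and B. Simon, Commun. Math. Phys. \textbf{90}, 389 (1983).
\bibitem{Marchenko:1975} V. A. Marchenko and I. V. Ostrovskii, Mat. Sb. \textbf{97}, 540 (1975).
\bibitem{Kargaev:1995} P. Kargaev and E. Korotyaev, Commun. Math. Phys. \textbf{169}, 597 (1995); E. Korotyaev, Commun. Math. Phys. \textbf{183}, 383 (1997).
\bibitem{Floquet} M. S. P. Eastham, \textit{The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, 1973); M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics IV} (Academic Press, 1978), Sec.~XIII.16.
\bibitem{Asch:1998} J. Asch and A. Knauf, Nonlinearity \textbf{11}, 175 (1998).
\bibitem{Flux} R. Landauer, IBM J. Res. Dev. \textbf{1}, 223 (1957); W. H. Miller, S. D. Schwartz, and J. W. Tromp, J. Chem. Phys. \textbf{79}, 4889 (1983).
\bibitem{Rauch:1959} H. E. Rauch, Commun. Pure Appl. Math. \textbf{12}, 543 (1959).
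\bibitem{Cowen:1982} C. C. Cowen and Ch. Pommerenke, J. London Math. Soc. (2) \textbf{26}, 271 (1982).
\bibitem{Borg:1946} G. Borg, Acta Math. \textbf{78}, 1 (1946).
\bibitem{Ransford} T. Ransford, \textit{Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Sec.~3.6.
\bibitem{deJong:1987} P. de Jong, Probab. Theory Relat. Fields \textbf{75}, 261 (1987).
\end{thebibliography}
\end{document}
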